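\documentclass{amsart}
\usepackage{amsmath,amssymb,algorithm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\R}{\mathbb R}
\newcommand{\Sym}{\mathbb S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\SDF}{\mathrm{SDF}}
\newcommand{\tX}{\tilde X}
\newcommand{\tS}{\tilde S}

\title[Range and complexity of the reparametrization exponent]{The range and the complexity of the reparametrization exponent in semi-definite optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

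\begin{document}
\begin{abstract}
The central path of a semi-definite optimization problem with $m$ constraints on $n\times n$ matrices becomes analytic at $\mu=0$ after a substitution $\mu\mapsto\mu^\rho$. Basu and Mohammad-Nezhad bounded the least such $\rho$ by $2^{O(m^2+n^2m+n^4)}$, and computed a possibly doubly exponential multiple of it with $2^{O(m+n^2)}$ arithmetic operations. We show that the possible values of the least $\rho$ are exactly the integers from $1$ to $2^d$, where $d=\min\{m-1,\,n-2,\,\binom{n+1}{2}-m-1\}$, and that the same exponent is optimal for every weighted central path. We compute it with $\min\{2^{O(n^2)},n^{O(m)}\}$ arithmetic operations, and we prove that computing it is polynomial-time equivalent to exact semi-definite feasibility. Computing even a multiple of it in polynomial time would place semi-definite feasibility in $\mathbf{P/poly}$.
\end{abstract}
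\maketitle
\tableofcontents

\section{Introduction}
\subsection{Semi-definite optimization}
Let $\Sym^n$ be the space of real symmetric matrices of order $n$, with $\langle X,S\rangle=\Tr(XS)$. Its dimension is $N:=n(n+1)/2$. Matrices $A^1,\dots,A^m,C\in\Sym^n$ and a vector $b\in\R^m$ define the \emph{semi-definite optimization} (SDO) problems
\begin{align*}
&(\mathrm P)\qquad \inf\big\{\langle C,X\rangle \mid \langle A^i,X\rangle=b_i,\ i=1,\dots,m,\ X\succeq0\big\},\\
&(\mathrm D)\qquad \sup\Big\{b^Ty \mid \sum_{i=1}^m y_iA^i+S=C,\ S\succeq0\Big\}.
\end{align*}
We call $(m,n)$ the \emph{format} of the pair and write $\cL$ for the span of the $A^i$. The duality gap of a feasible triple $(X,y,S)$ is $\langle C,X\rangle-b^Ty=\langle X,S\rangle$.

\begin{assumption}\label{as:ip}
We have $n\ge2$ and $1\le m<N$, the $A^i$ are linearly independent, and some feasible triple has $X,S\succ0$.
\end{assumption}

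\subsection{Central path}
For every $\mu>0$ and every weight $W\succ0$ there is exactly one feasible triple $\xi_W(\mu)$ with
\begin{equation}\label{eq:weighted}
XS+SX=2\mu W,\qquad X,S\succ0;
\end{equation}
see \cite{MP,MST}. The choice $W=I$ gives the \emph{central path} $\xi(\mu)=(X(\mu),y(\mu),S(\mu))$, on which $X(\mu)S(\mu)=\mu I$. As $\mu\downarrow0$, it converges to an optimal solution $(X^{**},y^{**},S^{**})$ \cite{HKR}.

\begin{definition}
A positive integer $\rho$ is \emph{feasible} for $\xi_W$ if $\xi_W(\mu^\rho)$ extends to a real analytic function near $\mu=0$. The least feasible integer for $\xi$ is the \emph{optimal exponent} $\rho^*$. When no weight is mentioned, $W=I$.
\end{definition}

\section{Main results}
Basu and Mohammad-Nezhad \cite[Theorems 1 and 2]{BM23} proved that $\rho^*$ exists and is at most $2^{O(m^2+n^2m+n^4)}$. For integral data they computed a feasible $\rho\le 2^{2^{O(m+n^2)}}$ with $2^{O(m+n^2)}$ arithmetic operations. Their algorithm does not in general return $\rho^*$. This leaves the following question.

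\begin{problem}
Which values does $\rho^*$ take in a given format, and how hard is it to compute?
\end{problem}

\subsection{The range of the optimal exponent}
Put
\[
d=d(m,n):=\min\{m-1,\ n-2,\ N-m-1\}.
\]

\begin{theorem}\label{thm:range}
The set of values of $\rho^*$, over all problems of format $(m,n)$ satisfying Assumption~\ref{as:ip}, is exactly $\{1,2,\dots,2^d\}$. Each value is attained with integral data.
\end{theorem}

In particular $\rho^*\le2^{m-1}$, however large the matrices are.

\begin{theorem}\label{thm:weights}
For every $W_0\succ0$, the feasible integers for $\xi_{W_0}$ are exactly the multiples of $\rho^*$. Moreover, $(\mu,W)\mapsto\xi_W(\mu^{\rho^*})$ extends analytically to a neighborhood of $(0,W_0)$.
\end{theorem}

\begin{remark}
By the two theorems, the least integer that is feasible for all problems of format $(m,n)$ is $\lcm(1,\dots,2^d)$, which is $e^{(1+o(1))2^d}$ as $d\to\infty$. An exponent chosen from the format alone must therefore be doubly exponential in $d$.
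\end{remark}

\subsection{Computing the optimal exponent}
The next assumption is used only in the complexity statements.

\begin{assumption}\label{as:int}
The entries of $A^i$, $b$ and $C$ are integers of absolute value at most $H=2^\tau$, where $\tau\ge1$ is an integer.
\end{assumption}

\begin{theorem}\label{thm:alg}
Algorithm~\ref{alg:rho} computes $\rho^*$ with $T=\min\{2^{O(n^2)},n^{O(m)}\}$ arithmetic operations on integers of bitsize at most $\tau T$. In particular, $\rho^*$ can be computed in polynomial time when $m$ is fixed.
\end{theorem}

\emph{Exact semi-definite feasibility} ($\SDF$) is the problem of deciding, for given integral symmetric matrices $G_0,\dots,G_r$, whether $G_0+\sum_i x_iG_i\succeq0$ has a real solution.

\begin{theorem}\label{thm:equiv}
In the Turing model, computing $\rho^*$ is polynomial-time equivalent to $\SDF$. More precisely:
\begin{enumerate}
\item[(a)] The exponent $\rho^*$ can be computed in polynomial time with $2n^2$ calls to an $\SDF$ oracle. Each call has $O(n^2)$ variables, matrix size $O(n^2)$, and entries of bitsize $O(\tau+\log n)$.
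\item[(b)] There is a polynomial-time map from instances of $\SDF$ to problems satisfying Assumptions~\ref{as:ip} and~\ref{as:int}, under which infeasible instances give $\rho^*=1$ and feasible instances give $\rho^*\ge2^{n/3}$.
\item[(c)] If a polynomial-time algorithm always returns some feasible $\rho$, written in binary, then $\SDF\in\mathbf{P/poly}$.
\end{enumerate}
\end{theorem}

Thus computing $\rho^*$ exactly is no harder than deciding whether $\xi$ itself is analytic at $0$.

\subsection{Outline of the proofs}
The eigenvalues of $S(\mu)$ vanish to rational orders $\alpha_1,\dots,\alpha_n$. A rescaling makes the system \eqref{eq:weighted} nonsingular at $\mu=0$, which shows that $\rho^*$ is the least common denominator of the $\alpha_i$. In the limit, $\cL$ and $\cL^\perp$ become graded spaces. Each order strictly between $0$ and $1$ uses up a dimension of both spaces, and is the midpoint of two other orders. This gives the bound $2^d$.

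Each $\alpha_i$ is also the order of vanishing of the value of a parametric SDO problem. It can be read off at one doubly exponentially small parameter, which we encode by a short system of matrix inequalities. For hardness, we let the answers to $k$ instances of $\SDF$ determine the binary digits of a divisor of $\rho^*$.

Sections~\ref{sec:prior} and~\ref{sec:back} contain related work and preliminaries. Theorems~\ref{thm:range} and~\ref{thm:weights} are proved in Section~\ref{sec:repar}, the algorithms are given in Section~\ref{sec:alg}, and the hardness results in Section~\ref{sec:hard}.

\section{Prior and related work}\label{sec:prior}
\subsection{Complexity}
It is not known whether $\SDF$ belongs to $\mathbf{NP}$; see \cite{TL}. The problem reduces to its own complement \cite{Ra}, and it is solvable in polynomial time when the number of variables or the matrix size is fixed \cite{PK}. Recent work places it in the counting hierarchy \cite{Me}. Tarasov and Vyalyi \cite{TV} reduced the comparison of numbers given by arithmetic circuits to $\SDF$. We use their idea of bounding a repeated square from one side by a primal program and from the other side by its dual. Related reductions, to strict and to bounded feasibility, appear in \cite{Me,BCN}.

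\subsection{Convergence}
Without strict complementarity, error bounds for SDO are in general only H\"olderian \cite{St}. The consequences for central paths are studied in \cite{SWW}, and a normal form for such problems is given in \cite{Pa}. The degree of the central curve is $2^{O(m+n^2)}$ \cite{BM22}, and for generic data it is a maximum likelihood degree \cite{HST}. The degree bounds the ramification, but it grows with $n$ even when $m$ is fixed. An example in \cite[Example 3.3]{dK} has $m=n$ and $\rho^*\ge2^{n-2}$, as noted in \cite{BM23}.

\subsection{Analyticity}
The equality $\rho^*=1$ is equivalent to strict complementarity \cite{GS,Ha}. The method of rescaling blocks and then applying the implicit function theorem comes from work on that case \cite{Ha,PS} and on a special degenerate class \cite{CFM}. We apply it with arbitrarily many scales. Mohammad-Nezhad, Sampourmahani and Terlaky \cite[Theorem 1]{MST} showed that the weighted paths with $W$ in a ball around $I$ have a common feasible integer; they do not assert joint analyticity. Theorem~\ref{thm:weights} identifies their least common exponent as $\rho^*$.

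Finite sets in which every non-extreme point is a midpoint of two others are Reznick's \emph{mediated sets} \cite{Re}. In dimension one, the least size of such a set containing a given fraction is known; see Wang \cite{Wa}. The determinant bound and the binary chain in Section~\ref{sec:range} are forms of this combinatorial result. We include their short proofs.

\section{Background}\label{sec:back}
We write $f\asymp g$ if $f/g$ stays between two positive constants as the parameter tends to $0$ from above. Eigenvalues are ordered as $\lambda_1\ge\dots\ge\lambda_n$. Arithmetic operations are counted in $\mathbb Z$ and include comparisons, as in \cite{BPR}.

\subsection{Semi-algebraic functions and quantifier elimination}
A positive semi-algebraic function $f$ on $(0,1]$ satisfies $f\asymp\mu^{o(f)}$ for a unique rational number $o(f)$, its \emph{order}. A bounded semi-algebraic function has a limit at $0$. We also need the following case of \cite[Theorem 14.16]{BPR}.

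\begin{proposition}\label{prop:qe}
Consider an existential formula with $k$ quantified variables and two free variables. Suppose that it involves $s$ integral polynomials of degree at most $\delta\ge2$ and bitsize at most $\tau$. An equivalent quantifier-free formula of size $(s\delta)^{O(k)}$ can be computed with $(s\delta)^{O(k)}$ arithmetic operations. Its polynomials have degree $\delta^{O(k)}$, and all integers that occur have bitsize $\tau\delta^{O(k)}$.
\end{proposition}

\subsection{Two facts about the central path}
\begin{lemma}\label{lem:compare}
Let $(X,y,S)$ be feasible and put $\kappa=n+\langle X,S\rangle/\mu$. Then $X\preceq\kappa X(\mu)$ and $S\preceq\kappa S(\mu)$. In particular,
\begin{equation}\label{eq:mono}
\frac{\mu}{2n\nu}S(\nu)\preceq S(\mu)\preceq 2nS(\nu)\qquad(0<\mu\le\nu).
\end{equation}
\end{lemma}
\begin{proof}
Expanding $\langle X-X(\mu),S-S(\mu)\rangle=0$ gives
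\[
\Tr(X(\mu)^{-1}X)+\Tr(S(\mu)^{-1}S)=\kappa.
\]
Both matrices under the traces have nonnegative eigenvalues, so all these eigenvalues are at most $\kappa$. This proves the first claim. Comparing $\xi(\mu)$ with $\xi(\nu)$ gives $S(\mu)\preceq2nS(\nu)$ and $X(\mu)\preceq2nX(\nu)$. Inverting the latter inequality completes \eqref{eq:mono}.
\end{proof}

Our examples minimize a linear function $c^Ty$ subject to $C+L(y)\succeq0$, with $L$ linear. This is (D) with $\sum y_iA^i=-L(y)$ and $b=-c$.

\begin{lemma}\label{lem:slater}
Suppose that $C+L(y)\succ0$ for some $y$, and that only $y=0$ satisfies both $L(y)\succeq0$ and $c^Ty\le0$. Then the $A^i$ are linearly independent and both \textup{(P)} and \textup{(D)} are strictly feasible.
\end{lemma}
\begin{proof}
If $L(y)=0$, the hypothesis applies to $y$ or to $-y$, so $y=0$. If (P) is not strictly feasible, separate $b$ from the open convex cone $\{(\langle A^i,X\rangle)_i\mid X\succ0\}$. This gives $y\ne0$ with $\sum y_iA^i\preceq0$ and $b^Ty\ge0$, contrary to the hypothesis.
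\end{proof}

\section{Reparametrization of the central path}\label{sec:repar}
\subsection{The orders of the eigenvalues}
We first show that the different scales of $S(\mu)$ are separated by one basis that does not depend on $\mu$.

\begin{proposition}\label{prop:frame}
There are rational numbers $0\le\alpha_1\le\dots\le\alpha_n\le1$ and an orthonormal basis in which $\Delta^{-1}S(\mu)\Delta^{-1}$ has a positive definite limit, where $\Delta=\diag(\mu^{\alpha_i/2})$. In particular, $\lambda_i(S(\mu))\asymp\mu^{\alpha_i}$.
\end{proposition}
\begin{proof}
For $u\in\R^n\setminus\{0\}$ let $a(u)=o(u^TS(\mu)u)$. By \eqref{eq:mono} with $\nu=1$, this lies in $[0,1]$. The sets $\{0\}\cup\{u\mid a(u)\ge\gamma\}$ are nested subspaces, by the triangle inequality. Choose an orthonormal basis $u_1,\dots,u_n$ such that each of these subspaces is spanned by a final segment of the basis. With $\alpha_i=a(u_i)$ we have
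\begin{equation}\label{eq:adapted}
a\Big(\sum_i c_iu_i\Big)=\min\{\alpha_i\mid c_i\ne0\}.
\end{equation}
In this basis, $\Delta^{-1}S(\mu)\Delta^{-1}$ is positive definite with bounded diagonal. Being semi-algebraic, it has a limit $Z\succeq0$.

Let $\mathcal M$ be the real vector space of finite sums $v(\mu)=\sum_r\mu^rv_r$, with $r\in\mathbb Q$ and $v_r\in\R^n$, such that $v(\mu)^TS(\mu)v(\mu)\to0$. Since $S(\mu)\preceq2nS(2\mu)$, it is invariant under the operator $v(\mu)\mapsto v(2\mu)$. The terms $\mu^rv_r$ are eigenvectors of this operator with distinct eigenvalues $2^r$. Hence every term of an element of $\mathcal M$ belongs to $\mathcal M$.

Suppose that $c^TZc=0$, so that $\Delta^{-1}c\in\mathcal M$. The terms of $\Delta^{-1}c$ are $\mu^{-\gamma/2}c_\gamma$, where $c_\gamma$ is the part of $c$ supported on $\{i\mid\alpha_i=\gamma\}$. If $c_\gamma\neq0$, then $\mu^{-\gamma}c_\gamma^TS(\mu)c_\gamma\asymp1$ by \eqref{eq:adapted}, so this term is not in $\mathcal M$. Thus $c=0$, and $Z\succ0$. The last claim follows from the min-max principle.
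\end{proof}

\subsection{The rescaled system}
We work in the basis of Proposition~\ref{prop:frame}; the change of basis is orthogonal and so preserves the form of \eqref{eq:weighted}. Let $q$ be the least common denominator of the $\alpha_i$.

Let $\cE_\gamma\subset\Sym^n$ consist of the matrices supported on the positions $(i,j)$ with $\alpha_i+\alpha_j=2\gamma$, and let $\pi_\gamma$ be the orthogonal projection onto $\cE_\gamma$. By Proposition~\ref{prop:frame} and $X(\mu)=\mu S(\mu)^{-1}$,
\[
S_{ij}(\mu)=O(\mu^{(\alpha_i+\alpha_j)/2}),\qquad X_{ij}(\mu)=O(\mu^{1-(\alpha_i+\alpha_j)/2}).
\]
Hence $S^{**}\in\cE_0$ and $X^{**}\in\cE_1$.

For real $t\ne0$ put
\begin{equation}\label{eq:scale}
\mu=t^{2q},\quad \Delta_t=\diag(t^{q\alpha_i}),\quad \tS=\Delta_t^{-1}S\Delta_t^{-1},\quad \tX=\mu^{-1}\Delta_tX\Delta_t .
\end{equation}
This rescaling fixes $S^{**}$ and $X^{**}$.

Choose a basis $B^1,\dots,B^m$ of $\cL$ adapted to the increasing filtration $\cL\cap\bigoplus_{\gamma'\le\gamma}\cE_{\gamma'}$. If $\gamma_\ell$ is the largest $\gamma$ with $\pi_\gamma B^\ell\ne0$, then the matrices $\pi_{\gamma_\ell}B^\ell$ are linearly independent. The matrix
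\[
B^\ell(t):=t^{2q\gamma_\ell}\Delta_t^{-1}B^\ell\Delta_t^{-1}=\sum_{\gamma\le\gamma_\ell}t^{2q(\gamma_\ell-\gamma)}\pi_\gamma B^\ell
\]
is a polynomial in $t$, with $B^\ell(0)=\pi_{\gamma_\ell}B^\ell$. Let $\cL_0$ be the span of the $B^\ell(0)$. It has dimension $m$, and both $\cL_0$ and $\cL_0^\perp$ are invariant under every $\pi_\gamma$.

The affine constraints say that $S\in S^{**}+\cL$ and $X\in X^{**}+\cL^\perp$. For $t\neq0$, these constraints and the equation in \eqref{eq:weighted} are equivalent to
\begin{gather}
\tS=S^{**}+\sum_{\ell}z_\ell B^\ell(t),\qquad \langle B^\ell(t),\tX-X^{**}\rangle=0\quad(1\le \ell\le m),\label{eq:aff}\\
(\tX\tS)_{ij}+t^{2p_{ij}}(\tX\tS)_{ji}=2t^{p_{ij}}W_{ij}\qquad(i\ge j),\label{eq:cent}
\end{gather}
where $p_{ij}=q(\alpha_i-\alpha_j)$ is a nonnegative integer. After substituting for $\tS$, these are $m+N$ equations in the $m+N$ unknowns $(z,\tX)$. They are polynomial in $(z,\tX,t,W)$, and so they make sense at $t=0$.

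\begin{proposition}\label{prop:nonsing}
For every $W\succ0$, the system \eqref{eq:aff}--\eqref{eq:cent} at $t=0$ has a solution with $\tX_0,\tS_0\succ0$ at which the Jacobian in $(z,\tX)$ is nonsingular.
\end{proposition}
\begin{proof}
The duality gap of $\xi_W(\mu)$ is $\mu\Tr W$. By Lemma~\ref{lem:compare} and Proposition~\ref{prop:frame}, its rescaled matrices are bounded as $t\downarrow0$. So is $z$, because the $B^\ell(0)$ are independent. These functions are semi-algebraic, so they converge to a solution at $t=0$ with $\tX_0,\tS_0\succeq0$.

Group the indices into blocks according to the value of $\alpha_i$, and denote diagonal blocks by a single subscript. At $t=0$, equation \eqref{eq:cent} says that $M=\tX_0\tS_0$ is block upper triangular with $M_a+M_a^T=2W_a\succ0$. Hence $M$ is invertible and $\tX_0,\tS_0\succ0$.

An element of the kernel of the Jacobian is a pair $U\in\cL_0^\perp$, $V\in\cL_0$ such that $U\tS_0+\tX_0V$ is block upper triangular with skew-symmetric diagonal blocks. Write $\tS_0=R^T\bar SR$, where $\bar S$ is block diagonal and $R$ is block upper triangular with identity blocks on the diagonal. Put
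\[
\bar X=R\tX_0R^T,\qquad \bar U=RUR^T,\qquad \bar V=R^{-T}VR^{-1}.
\]
Conjugation by $R$ preserves block upper triangular matrices and their diagonal blocks. Thus the symmetric matrix $\bar X=RMR^{-1}\bar S^{-1}$ is block diagonal, with $\bar X_a\bar S_a=M_a$. Likewise, $\bar U\bar S+\bar X\bar V$ is block upper triangular with skew-symmetric diagonal blocks.

For blocks $a>b$ we get $\bar U_{ab}=-\bar X_a\bar V_{ab}\bar S_b^{-1}$. So $\Tr(\bar U_{ab}^T\bar V_{ab})\le0$, with equality only if $\bar V_{ab}=0$. On the diagonal we get
\begin{equation}\label{eq:lyap}
\bar U_a\bar S_a+\bar S_a\bar U_a=-(\bar X_a\bar V_a+\bar V_a\bar X_a).
\end{equation}
Here we use the argument of \cite{SSK}. Write $\bar V_a=\bar S_aZ+Z\bar S_a$ with $Z$ symmetric. Pairing \eqref{eq:lyap} with $Z$ gives
\[
\langle\bar U_a,\bar V_a\rangle=-2\Tr(W_aZ^2)-2\Tr(\bar X_aZ\bar S_aZ)\le0,
\]
with equality only if $Z=0$.

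Since $\langle\bar U,\bar V\rangle=\langle U,V\rangle=0$, equality holds in every block, and $\bar V=0$. The formula for $\bar U_{ab}$ and \eqref{eq:lyap} then give $\bar U=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
By Proposition~\ref{prop:nonsing} and the implicit function theorem, the system has a solution $\tX,\tS\succ0$ that is analytic in $(t,W)$ near $(0,W_0)$. Undoing \eqref{eq:scale} gives matrices $X$ and $S$ that are again analytic in $(t,W)$, because $0\le\alpha_i\le1$. So is $y$, which is an affine function of $S$.

For real $t\ne0$ of either sign, this triple is feasible and satisfies \eqref{eq:weighted} with $\mu=t^{2q}$. By uniqueness it equals $\xi_W(t^{2q})$. It is therefore even in $t$, and hence analytic in $(t^2,W)$. Thus $\xi_W(\mu^q)$ is jointly analytic, and every multiple of $q$ is feasible.

Conversely, the $i$th diagonal entry of the matrix $S$ in $\xi_{W_0}(\mu^\rho)$ is $\asymp\mu^{\rho\alpha_i}$. Analyticity forces $\rho\alpha_i\in\mathbb Z$ for all $i$, so $q$ divides $\rho$. Taking $W_0=I$ shows that
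\begin{equation}\label{eq:rho}
\rho^*=q=\text{the least common denominator of }\alpha_1,\dots,\alpha_n.\qedhere
\end{equation}
\end{proof}

\subsection{The possible values}\label{sec:range}
Let $\Gamma=\{\alpha_1,\dots,\alpha_n\}$, as a set, and let $k$ be the number of its elements in $(0,1)$.

\begin{lemma}\label{lem:mid}
Every $\gamma\in\Gamma\cap(0,1)$ is the midpoint of two elements $\gamma^-<\gamma<\gamma^+$ of $\Gamma$. Moreover, $k\le d$.
\end{lemma}
\begin{proof}
By \eqref{eq:aff} at $t=0$, we have $\tS_0-S^{**}\in\cL_0$ and $\tX_0-X^{**}\in\cL_0^\perp$. Projecting gives
\begin{equation}\label{eq:graded}
\pi_\gamma\tS_0\in\cL_0\quad(\gamma\ne0),\qquad \pi_\gamma\tX_0\in\cL_0^\perp\quad(\gamma\ne1).
\end{equation}
For $\gamma\in\Gamma\cap(0,1)$ these two matrices are therefore orthogonal. If $\gamma$ were not such a midpoint, they would be the diagonal blocks of $\tS_0$ and $\tX_0$ on $\{i\mid\alpha_i=\gamma\}$. Both blocks are positive definite, so their inner product would be positive. This proves the first claim.

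If $k\ge1$, the first claim forces $\min\Gamma=0$ and $\max\Gamma=1$, so $k\le n-2$. For $\gamma\in\Gamma$ the matrices in \eqref{eq:graded} are nonzero, since they have positive diagonal entries. Matrices with different $\gamma$ are orthogonal. Hence $k+1\le\dim\cL_0=m$ and $k+1\le\dim\cL_0^\perp=N-m$.
\end{proof}

We next describe the chain used in all our constructions. For $k\geq 0$, the formula
\begin{equation}\label{eq:bits}
q=2^k-\sum_{j=1}^ka_j2^{j-1}
\end{equation}
is a bijection between $(a_1,\dots,a_k)\in\{0,1\}^k$ and $q\in\{1,\dots,2^k\}$. Put $\beta=1-1/q$ and
\begin{equation}\label{eq:chain}
\beta_0=0,\qquad \beta_j=\frac{\beta_{j-1}+\eta_j}{2},\qquad
\eta_j=\begin{cases}\beta&\text{if }a_j=1,\\ 1&\text{if }a_j=0.\end{cases}
\end{equation}
Then $2^k\beta_k=\sum_j2^{j-1}\eta_j=(2^k-q)\beta+(q-1)=2^k\beta$, so $\beta_k=\beta$. The backward recursion $\beta_{j-1}=2\beta_j-\eta_j$ shows that $q\beta_j\in\mathbb Z$ for all $j$.

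\begin{proof}[Proof of Theorem~\ref{thm:range}]
\emph{Upper bound.} If $k=0$, then $\rho^*=1$. Otherwise, let $x$ be the vector of the $k$ elements of $\Gamma\cap(0,1)$. The relations $2\gamma=\gamma^-+\gamma^+$ form a system $(2I-P)x=p$, with $P$ and $p$ integral and $P\ge0$.

The matrix $P/2$ describes the random walk that moves from $\gamma$ to $\gamma^-$ or $\gamma^+$ with equal probability and stops at $0$ and $1$. From any state, this walk stops within $k$ steps with probability at least $2^{-k}$. So $P/2$ has spectral radius less than $1$, and
\[
0<\det(2I-P)=2^k\exp\Big(-\sum_{j\ge1}\frac{\Tr((P/2)^j)}{j}\Big)\le2^k .
\]
By Cramer's rule and \eqref{eq:rho}, $\rho^*$ divides this integer. Hence $\rho^*\le2^k\le2^d$.

\emph{Attainment.} Let $1\le q\le2^d$, and take the chain \eqref{eq:chain} with $k=d$. Put $r=\min\{m,n-1\}$, so that $r\geq d+1$. Extend the chain by $\beta_j=1$ for $d<j\le r$ and $\beta_j=0$ for $r<j\le n-1$. Define a symmetric matrix $S(y)$, with rows and columns indexed by $0,\dots,n-1$, as follows.
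\begin{itemize}
\item The diagonal entry $S_{jj}$ is $ny_j$ for $1\le j\le r$, and is the constant $n$ otherwise.
\item For $1\le j\le d$, put $y_j$ in position $(j-1,d)$ if $a_j=1$, and in position $(j-1,d+1)$ if $a_j=0$.
\item Put each of $y_{r+1},\dots,y_m$ in its own unused position above the diagonal, and put zeros in the remaining positions.
\end{itemize}
There is room for the last step: if $m>r$, then $r=n-1$, and $m-r\le\binom n2-d$ is the inequality $d\le N-m-1$. The problem is to minimize $y_{d+1}+\dots+y_r$ subject to $S(y)\succeq0$.

Setting $y_1=\dots=y_r=1$ and the other variables to zero makes $S(y)$ strictly diagonally dominant. Now suppose that the linear part of $S(y)$ is positive semi-definite and the objective is nonpositive. Row $0$ vanishes, and then successively $y_1=\dots=y_d=0$. The objective forces $y_{d+1}=\dots=y_r=0$. So the diagonal vanishes and $y=0$. By Lemma~\ref{lem:slater}, Assumption~\ref{as:ip} holds.

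Define the spaces $\cE_\gamma$ from the numbers $\beta_j$. Then $C\in\cE_0$. By \eqref{eq:chain}, each $A^i$ lies in a single $\cE_\gamma$, and $\gamma=1$ whenever $b_i\ne0$. With $\Delta=\diag(\mu^{\beta_j/2})$, the matrices $\mu\Delta^{-1}X(1)\Delta^{-1}$ and $\Delta S(1)\Delta$ are therefore feasible, and their product is $\mu I$. So they equal $X(\mu)$ and $S(\mu)$. The orders of the eigenvalues are the $\beta_j$, whose least common denominator is $q$.
\end{proof}

\begin{example}
For $(m,n)=(3,4)$ and $q=3$, the construction minimizes $y_3$ subject to
\[
\begin{pmatrix}4&0&y_1&0\\0&4y_1&0&y_2\\y_1&0&4y_2&0\\0&y_2&0&4y_3\end{pmatrix}\succeq0 .
\]
Here $y_j(\mu)=y_j(1)\mu^{j/3}$, and $\rho^*=3$.
\end{example}

\section{Algorithms for the optimal exponent}\label{sec:alg}
By \eqref{eq:rho}, it suffices to compute the orders $\alpha_i$. Put $h=4^n$. For an integer $0<a<h$, a \emph{threshold test} for $(i,a)$ is a procedure that answers yes if $a\ge h\alpha_i+1$ and no if $a\le h\alpha_i-1$. In between, it may give either answer.

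\begin{algorithm}
\caption{The optimal exponent}\label{alg:rho}
\raggedright
\textbf{Input:} Data satisfying Assumptions~\ref{as:ip} and~\ref{as:int}.\\
\textbf{Output:} The optimal exponent $\rho^*$.\\
\textbf{Procedure:}
\begin{enumerate}
\item For each $i=1,\dots,n$, set $a_-=0$ and $a_+=h$, and perform Steps 2 and 3.
\item While $a_+-a_->1$, run a threshold test for $(i,a)$ with $a=(a_-+a_+)/2$. Set $a_+=a$ if the answer is yes, and $a_-=a$ otherwise.
\item Using continued fractions, find the fraction $\alpha_i$ with denominator at most $2^{n-2}$ in $[(a_--1)/h,(a_++1)/h]$.
\item Return the least common denominator of $\alpha_1,\dots,\alpha_n$.
\end{enumerate}
\end{algorithm}

Step 2 maintains $a_--1\le h\alpha_i\le a_++1$. The final interval has length $3/h$, while distinct fractions with denominators at most $2^{n-2}$ differ by at least $16/h$. By Theorem~\ref{thm:range} and \eqref{eq:rho}, the algorithm is therefore correct. It runs $2n^2$ tests, and its remaining work is polynomial in $n$. We give two implementations of the test.

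\subsection{A symbolic test}
Let $\Phi_i(\mu,z)$ be the formula
\[
\mu>0\quad\text{and}\quad z\le\lambda_i(S(\mu)).
\]
To write it existentially, substitute $S=U\diag(s_j)U^T$ and $X=U\diag(x_j)U^T$ in the affine constraints. Add the equations $U^TU=I$, $x_js_j=\mu$ and $s_j=w_j^2+\dots+w_n^2$, and the inequalities $\mu>0$ and $z\le s_i$. Replace all the equations by their sum of squares. The result has $O(n^2)$ quantified variables and three polynomials of degree at most $6$ and bitsize $O(\tau+\log n)$.

When $m$ is small, another formula is cheaper. Let $e_j(y)$ be the $j$th elementary symmetric function of the eigenvalues of $C-\sum y_\ell A^\ell$, with $e_0=1$. The point $y(\mu)$ is the unique solution of
\[
e_1(y)>0,\ \dots,\ e_n(y)>0,\qquad b_\ell e_n(y)+\mu\frac{\partial e_n}{\partial y_\ell}(y)=0\quad(1\le\ell\le m).
\]
Let $\Psi_i(\mu,z)$ assert that $\mu>0$ and that some $y$ satisfies these conditions together with $ze_{i-1}(y)\le e_i(y)$. This formula has $m$ quantified variables and $O(n^2)$ polynomials of degree at most $n+1$. They can be expanded with $n^{O(m)}$ operations. Note that $e_i(y(\mu))/e_{i-1}(y(\mu))\asymp\mu^{\alpha_i}$.

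\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Apply Proposition~\ref{prop:qe} to $\Psi_i$ if $m\log n\le n^2$, and to $\Phi_i$ otherwise. Either formula describes a set $\{\mu>0,\ z\le g(\mu)\}$ with $g\asymp\mu^{\alpha_i}$. Deciding whether it holds at $(\mu,z)=(\varepsilon^h,\varepsilon^a)$ for all small $\varepsilon>0$ is thus a threshold test.

To decide this, we need the eventual sign of $P(\varepsilon^h,\varepsilon^a)$ for each polynomial $P$ of the quantifier-free formula. Collect the terms with equal powers of $\varepsilon$, and take the sign of the lowest nonzero coefficient, or zero if there is none. The bounds on operations and bitsizes follow from Proposition~\ref{prop:qe}.
\end{proof}

\subsection{A test by one feasibility problem}
We need to know when the asymptotic behavior of the eigenvalues sets in.

\begin{lemma}\label{lem:effective}
There is an absolute positive integer $c$ such that $\Lambda:=H^{2^{cn^2}}$ satisfies $\Lambda>2n^2$ and
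\[
\Lambda^{-1}\mu^{\alpha_i}\le\lambda_i(S(\mu))\le\Lambda\mu^{\alpha_i}\qquad(0<\mu\le\Lambda^{-1},\ 1\le i\le n).
\]
\end{lemma}
\begin{proof}
Let $f(\mu)=\lambda_i(S(\mu))$, which is positive and continuous. Eliminate the quantifiers from $\Phi_i$. The resulting integral polynomials have degree at most $D=2^{O(n^2)}$. For each of them, the absolute values of the coefficients sum to at most $E=H^{2^{O(n^2)}}$, where we take $E\ge2$.

Each point $(\mu,f(\mu))$ lies on the boundary of the set described by $\Phi_i$. So it is a zero of a nonzero polynomial in the formula. Let $\mu^pf^s$ be the largest monomial of that polynomial at this point. Since the polynomial vanishes, it has another monomial $\mu^{p'}f^{s'}$ with
\[
1\le\mu^{p-p'}f^{s-s'}\le E .
\]
If $\mu<1/E$, this forces $s\ne s'$. With $r=(p'-p)/(s-s')$ we get
\begin{equation}\label{eq:near}
\Big|\frac{\log f(\mu)}{\log\mu}-r\Big|\le\frac{\log E}{\log(1/\mu)} .
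\end{equation}
The fraction $r$ has denominator at most $D$, and distinct such fractions differ by at least $D^{-2}$. For $\mu\le E^{-3D^2}$, the right side of \eqref{eq:near} is at most $1/(3D^2)$. By continuity, $r$ does not depend on $\mu$ in this range. Letting $\mu\downarrow0$ gives $r=\alpha_i$, and then \eqref{eq:near} says that $E^{-1}\le f(\mu)\mu^{-\alpha_i}\le E$. Choose $c$ so that $\Lambda\ge E^{3D^2}$ and $\Lambda>2n^2$.
\end{proof}

The next lemma follows the idea of \cite{TV}.

\begin{lemma}\label{lem:power}
Let $p$ be a positive integer with $\ell$ binary digits. Each of the half-lines $[H^{-p},\infty)$ and $(-\infty,H^{-p}]$ is the projection of the solution set of an explicit system of linear matrix inequalities. The system has $O(\ell)$ variables, size $O(\ell)$, and integral coefficients of absolute value $O(H)$.
\end{lemma}
\begin{proof}
Let $p_1,\dots,p_\ell$ be the digits of $p$, starting with the most significant. Minimize $v_\ell$ subject to
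\[
\begin{pmatrix}H^{p_j}v_j&v_{j-1}\\v_{j-1}&1\end{pmatrix}\succeq0\quad(1\le j\le\ell),\qquad v_0=1 .
\]
The constraints say that $v_j\ge H^{-p_j}v_{j-1}^2$, so the minimum is $H^{-p}$. Thus $v\ge H^{-p}$ if and only if $v\ge v_\ell$ at some feasible point. The program is strictly feasible, so its dual attains the same value. Thus $u\le H^{-p}$ if and only if $u$ is at most the dual objective at some dual feasible point. The dual variables are $\ell$ matrices of order $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}\textup{(a)}]
Put $\omega=\Lambda^{-2}$ and $\sigma_i(S)=\lambda_i(S)+\dots+\lambda_n(S)$. Ask whether there is a feasible triple $(X,y,S)$ with
\begin{equation}\label{eq:query}
\langle C,X\rangle-b^Ty\le n\omega^h,\qquad \sigma_i(S)\ge\omega^a .
\end{equation}
We claim that this is a threshold test. Let $\mu=\omega^h$. If $a\ge h\alpha_i+1$, then $\xi(\mu)$ satisfies \eqref{eq:query}, because Lemma~\ref{lem:effective} gives
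\[
\sigma_i(S(\mu))\ge\Lambda^{-1}\omega^{h\alpha_i}\ge\omega^a .
\]
Now let $a\le h\alpha_i-1$. By Lemma~\ref{lem:compare}, the first condition in \eqref{eq:query} implies $S\preceq2nS(\mu)$. Hence
\[
\sigma_i(S)\le2n^2\lambda_i(S(\mu))\le2n^2\Lambda\omega^{h\alpha_i}<\omega^{h\alpha_i-1}\le\omega^a ,
\]
and the second condition fails. This proves the claim.

It remains to write \eqref{eq:query} as an instance of $\SDF$. By the standard formula for a sum of extreme eigenvalues \cite[Section 4.2]{BN},
\[
\sigma_i(S)=\max\{(n-i+1)s-\Tr Z\mid Z\succeq0,\ S+Z\succeq sI\}.
\]
Introduce variables $u\le\omega^h$ and $v\ge\omega^a$, and use them in place of these two numbers in \eqref{eq:query}. Both numbers have the form $H^{-p}$, where $p$ has $O(n^2)$ digits, so Lemma~\ref{lem:power} applies. Writing equations as pairs of inequalities and taking a direct sum gives an instance of the stated size.
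\end{proof}

\section{Hardness}\label{sec:hard}
\subsection{Two reduction lemmas}
Call a linear map $F:\R^r\to\Sym^s$ \emph{solvable} if $F(x)\succeq0$ for some $x\ne0$.

\begin{lemma}\label{lem:homog}
From an instance of $\SDF$ one can construct, in polynomial time, an injective linear map $F$ with integral coefficients that is solvable if and only if the instance is feasible.
\end{lemma}
\begin{proof}
Let $H\ge2$ be an integer bounding the absolute values of the entries of $G_0,\dots,G_r$. By \cite{PK}, a feasible instance has a solution $x^*$ with $|x_i^*|\le H^{2^K}$, where $K\geq1$ is a fixed polynomial in $r$ and the matrix size. Let $F(v_0,\dots,v_K,x)$ be the direct sum of the blocks
\[
v_KG_0+\sum_i x_iG_i,\qquad \begin{pmatrix}v_j&v_{j-1}\\v_{j-1}&Hv_0\end{pmatrix}\ \ (1\le j\le K),\qquad Hv_0\pm x_i,\qquad Hv_0-v_K .
\]
Suppose that $F\succeq0$. If $v_0=0$, then all the variables vanish; in particular, $F$ is injective. If $v_0>0$, then every $v_j$ is positive, and $x/v_K$ solves the instance. Conversely, if $x^*$ exists, take $v_j=H^{-2^j}$ and $x=v_Kx^*$.
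\end{proof}

We use two properties of such maps. If $F$ is not solvable, compactness of the unit sphere gives a constant $\kappa$ such that
\begin{equation}\label{eq:unsolv}
F(x)+tI\succeq0\quad\Longrightarrow\quad\|x\|\le\kappa t .
\end{equation}
If $F$ is injective and solvable, then $\Tr F(x)$ takes every nonnegative value on the cone $\{x\mid F(x)\succeq0\}$.

\begin{lemma}\label{lem:entry}
Suppose that \textup{(D)} minimizes a variable $t$, satisfies Assumption~\ref{as:ip}, and has optimal value $0$. Then $t(\mu)\le n\mu$. Let $z$ be a diagonal entry of $S$, and let $\hat z(\varepsilon)$ be its maximum over the feasible points with $t\le\varepsilon$. If $\hat z(\varepsilon)\asymp\varepsilon^\beta$, then the denominator of $\beta$ divides every feasible $\rho$.
\end{lemma}
\begin{proof}
The duality gap of $\xi(\mu)$ is $n\mu$, so $t(\mu)\le n\mu$. Any feasible point of (D), paired with $X^{**}$, has duality gap $t$. Lemma~\ref{lem:compare} therefore gives $z(\mu)\le\hat z(n\mu)\le2nz(\mu)$. Thus $z(\mu^\rho)\asymp\mu^{\rho\beta}$, and analyticity forces $\rho\beta\in\mathbb Z$.
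\end{proof}

\subsection{Deciding analyticity}
\begin{proof}[Proof of Theorem~\ref{thm:equiv}\textup{(b)}]
Take $F$ from Lemma~\ref{lem:homog}, with values in $\Sym^s$, and put $k=s+1$. The variables are $t,x,z_2,\dots,z_k$, and we abbreviate $z_0=1$ and $z_1=t+\Tr F(x)$. Minimize $t$ subject to
\[
F(x)+tI\succeq0,\qquad \begin{pmatrix}z_{j-1}&z_j\\z_j&t\end{pmatrix}\succeq0\ \ (1\le j\le k),\qquad z_k\ge0 .
\]
The matrix size is $n=s+2k+1=3k$, and the optimal value is $0$. The point $x=0$, $t=1/2$, $z_2=\dots=z_k=1/4$ is strictly feasible.

In the homogeneous system, where $z_0=0$, the condition $t\le0$ forces $t=0$ and $z_j=0$ for all $j$. Then $F(x)$ is positive semi-definite with trace zero, so $x=0$. By Lemma~\ref{lem:slater}, Assumption~\ref{as:ip} holds.

Suppose that $F$ is not solvable. By \eqref{eq:unsolv} and $z_j^2\le z_{j-1}t$, all variables are $O(t)$. Hence $S(\mu)=C+O(\mu)$, where $C$ has rank one. So $\alpha_1=0$ and $\alpha_2=\dots=\alpha_n=1$, which gives $\rho^*=1$.

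Suppose that $F$ is solvable. Every feasible point has $z_k\le t^{1-2^{-k}}$. For $0<t\le1$ this bound is attained: take $F(x)\succeq0$ with trace $\sqrt t-t$, and $z_j=t^{1-2^{-j}}$. By Lemma~\ref{lem:entry}, $2^k=2^{n/3}$ divides $\rho^*$.
\end{proof}

\subsection{Computing a feasible exponent}
\begin{proposition}\label{prop:encode}
Given $k$ instances of $\SDF$, put $a_j=1$ if the $j$th instance is feasible and $a_j=0$ otherwise. Without knowing the $a_j$, one can construct in polynomial time a problem satisfying Assumptions~\ref{as:ip} and~\ref{as:int} for which every feasible $\rho$ is divisible by the number $q$ in \eqref{eq:bits}.
\end{proposition}
\begin{proof}
Take $F_1,\dots,F_k$ from Lemma~\ref{lem:homog}. The variables are $t,z_1,\dots,z_k$ and vectors $x_1,\dots,x_k$. Abbreviate $z_0=1$ and $u_j=t+\Tr F_j(x_j)$. Minimize $t$ subject to $t\ge0$, $z_k\ge0$ and
\[
F_j(x_j)+tI\succeq0,\qquad \begin{pmatrix}z_{j-1}&z_j\\z_j&u_j\end{pmatrix}\succeq0,\qquad u_j\le z_k+t\qquad(1\le j\le k).
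\]
The optimal value is $0$, and the point $x_j=0$, $t=1$, $z_j=1/2$ is strictly feasible. In the homogeneous system, $t\le0$ forces $t=0$ and $z_1=\dots=z_k=0$. Then $F_j(x_j)\succeq0$ has nonpositive trace, so $x_j=0$. Thus Lemma~\ref{lem:slater} applies.

We show that $\hat z_k(\varepsilon)\asymp\varepsilon^\beta$ with $\beta=1-1/q$. Lemma~\ref{lem:entry} then completes the proof. Let $0<\varepsilon\le1$.

For the lower bound, take $t=\varepsilon$ and $z_j=\varepsilon^{\beta_j}$, with $\beta_j$ as in \eqref{eq:chain}. Take $x_j=0$ if $a_j=0$, and take $F_j(x_j)\succeq0$ with trace $\varepsilon^\beta$ if $a_j=1$. Then $\varepsilon^{\eta_j}\le u_j\le z_k+t$, so this point is feasible.

For the upper bound, consider a feasible point with $t\le\varepsilon$. We may assume that $z_k\ge\varepsilon$. Then $u_j\le2z_k$ for all $j$. By \eqref{eq:unsolv}, $u_j=O(\varepsilon)$ whenever $a_j=0$. Iterating $z_j^2\le z_{j-1}u_j$ gives
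\[
z_k^{2^k}\le\prod_{j=1}^ku_j^{2^{j-1}}=O\big(z_k^{2^k-q}\varepsilon^{q-1}\big),
\]
and hence $z_k=O(\varepsilon^\beta)$.
\end{proof}

A feasible exponent of polynomial length cannot be divisible by every candidate $q$, so it rules out one vector of answers. This is membership comparability in the sense of \cite{ABG,Og}, where its connection with small circuits was established. We prove the case we need by Yao's hybrid argument \cite{Ya} and the minimax theorem.

\begin{proof}[Proof of Theorem~\ref{thm:equiv}\textup{(c)}]
Fix a large input length $L$, and treat malformed strings as infeasible instances. Apply Proposition~\ref{prop:encode} to $k\le L$ strings of length $L$, and run the assumed algorithm. Its output satisfies $\rho\le2^{L^c}$ for a constant $c$.

Take $k=\lceil\log_2(L^c+2)\rceil$, so that $2^k$ is polynomial in $L$. Since $\lcm(1,\dots,j)\ge2^{j-1}$, some $q'\le2^k$ does not divide $\rho$. Let $a'\in\{0,1\}^k$ correspond to the least such $q'$ under \eqref{eq:bits}. Then $a'$ is computable in polynomial time, and it always differs from the vector $a$ of correct answers.

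Fix any probability distribution on $\{0,1\}^L$, and draw the $k$ strings independently from it. Let $p_j$ be the probability that $a'$ and $a$ agree in their first $j$ coordinates. Since $p_0=1$ and $p_k=0$,
\[
\sum_{j=1}^k2^{j-1}(p_{j-1}-2p_j)=1 .
\]
Hence $p_{j-1}-2p_j\ge2^{-k}$ for some $j$.

Predict $a_j$ as follows: output $1-a_j'$ if $a'$ and $a$ agree in their first $j-1$ coordinates, and abstain otherwise. The advantage of this predictor, meaning the probability of being right minus that of being wrong, is $p_{j-1}-2p_j$. By averaging, we can fix the other $k-1$ strings and their answers while keeping the advantage at least $2^{-k}$. The result is a circuit of polynomial size in the $j$th string.

This holds for every distribution. By the minimax theorem, there is a distribution on such circuits with expected advantage at least $2^{-k}$ on every string. By Hoeffding's inequality and a union bound, some sample of $O(4^kL)$ of these circuits has a correct majority vote on all $2^L$ strings. This vote is a circuit of polynomial size for $\SDF$.
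\end{proof}

\section{Concluding remarks and future research}
The optimal exponent ranges over all integers up to $2^{d(m,n)}$, does not depend on the weight, and is as hard to compute as exact semi-definite feasibility. A polynomial-time algorithm for it exists if and only if $\SDF\in\mathbf P$, a question that we do not settle.

Two further questions remain. The first is whether $\mathbf{P/poly}$ can be replaced by $\mathbf P$ in Theorem~\ref{thm:equiv}(c). The second concerns real data. Theorems~\ref{thm:range} and~\ref{thm:weights} hold for such data, but the reduction in Theorem~\ref{thm:equiv}(a) uses integrality through Lemma~\ref{lem:effective}. We do not know whether it has an analog in the real number model.

\end{document}
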